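\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathsf{C}}
\newcommand{\cG}{\mathsf{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\BorelStoch}{\mathsf{BorelStoch}}
\newcommand{\samp}{\mathsf{samp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\tail}[1]{{#1}_{|\mathrm{tail}}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\smalltitle}[1]{\par\medskip\noindent\textbf{#1}\ }

\begin{document}

\title[An Exact Criterion for de Finetti's Theorem]
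{An Exact Criterion for de Finetti's Theorem in Categorical Probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when de Finetti's Theorem holds in a Markov category with
conditionals and countable Kolmogorov powers. Every exchangeable morphism is an
essentially unique mixture of iid morphisms if and only if iid morphisms are
extreme among the exchangeable ones. This condition is strictly weaker than both
a.s.-compatible representability and the Cauchy--Schwarz axiom. It also implies
Ryll-Nardzewski's Theorem and a representation theorem for jointly, separately
and hierarchically exchangeable arrays of every dimension. Representability
alone, on the other hand, does not suffice for de Finetti's Theorem.
\end{abstract}

\maketitle

\section{Introduction}

According to de Finetti's Theorem, an infinite random sequence whose law is
unchanged by permutations can be generated in two steps. One first draws a
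probability measure at random and then samples from it independently. The law of
the random measure is unique. In this paper, we find a necessary and sufficient
condition for this statement in categorical probability, and we show that the
same condition yields the representation theorems for many weaker symmetries.

\smalltitle{Existing synthetic versions.}
Fritz, Gonda and Perrone \cite[Theorem~4.4]{FGP} proved the existence part in
every Markov category which has conditionals, has countable Kolmogorov powers and
is a.s.-compatibly representable. They left uniqueness open
\cite[Remark~4.6]{FGP}. Moss and Perrone \cite[Section~8.2]{MP} identified
uniqueness with a further property of the probability monad, observationality.
Chen, Fritz, Gonda, Klingler and Lorenzin \cite{CFGKL} replaced representability
by their Cauchy--Schwarz axiom. Under that axiom they also proved the
Aldous--Hoover Theorem for separately exchangeable matrices, and they named joint
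and hierarchical exchangeability as problems for future work. Another route to
de Finetti's Theorem, in a setting with partial morphisms, postulates empirical
sampling morphisms \cite{Emp}.

\smalltitle{Our version of de Finetti's Theorem.}
We assume only conditionals and countable Kolmogorov powers. Our condition, the
\emph{extremality axiom}, expresses the fact due to Hewitt and Savage \cite{HS}
that an iid law is not a nontrivial mixture of exchangeable laws. We prove the
following.
\begin{itemize}
\item De Finetti's Theorem with uniqueness holds if and only if the extremality
axiom does. The same is true of de Finetti's Theorem with the tail conditional as
directing kernel, which is the form proved in \cite{FGP} and \cite{CFGKL}
(Theorem~\ref{thm:main}).
\item Under this axiom, exchangeability can be weakened to spreadability, or to
invariance under any primitive oligomorphic group without algebraicity
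(Theorem~\ref{thm:groups}).
\item The axiom also gives a representation of jointly, separately and
hierarchically exchangeable arrays of any dimension (Theorem~\ref{thm:arrays}).
\item There is a category which satisfies the axiom but neither the hypotheses of
\cite{FGP} nor those of \cite{CFGKL}. There is also a representable category in
which even the existence part of de Finetti's Theorem fails
(Theorem~\ref{thm:examples}).
\end{itemize}
The hypotheses of \cite{FGP} and those of \cite{CFGKL} each imply extremality, so
all of our positive results hold in both settings.

\smalltitle{Sources of the arguments.}
Our key lemma follows the pattern of \cite[Proposition~4.5]{FGP}, which builds on
\cite{FR} and was developed further in \cite{CFGKL}: one attaches an invariant
statistic to the process and then applies spreadability. We attach a whole iid
sequence instead, much as one uses a Morley sequence to determine a type in
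stability theory. Using extra indices as latent variables is the classical method
for arrays \cite{Aldous,Austin}, and the word ``recipe'' is Austin's. The passage
from spreadability to $\Aut(\Q,<)$ is taken from Jahel and Tsankov \cite{JT}. Our
examples are variations on the Markov category of fresh name generation (see
\cite{Stein}), with disjointness of names replaced by a stationary independence
relation in the spirit of \cite{TZ}.

\smalltitle{Outlook.}
The necessity of our axiom uses either the uniqueness of the mixture or its
canonical form. We do not know whether the bare existence of some mixture
representation, for every exchangeable morphism, already implies extremality.

\section{Measure-Theoretic Version of the Criterion}

Let $X$ be a standard Borel space and let $p$ be an exchangeable probability
measure on $X^\N$. De Finetti's Theorem provides a probability space $(Z,\mu)$
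and a Markov kernel $f\colon Z\to X$ with
\[
 p=\int_Z f(\,\cdot\,|z)^{\otimes\N}\,\mu(dz).
\]
Uniqueness means that the random measure $f(\,\cdot\,|z)$ has the same law for all
such pairs $(\mu,f)$. This can be said without a space of measures. Given two
pairs $(\mu,f)$ and $(\mu',f')$, there is a coupling of $\mu$ and $\mu'$ under
which $f(\,\cdot\,|z)=f'(\,\cdot\,|z')$ almost surely.

Extremality can likewise be stated without convex combinations. To write the law
of a sequence $x$ as a mixture of exchangeable laws is to couple $x$ with a
variable $y$ such that $x$ is conditionally exchangeable given $y$. The mixture is
trivial if $x$ and $y$ are independent. Thus extremality says that an iid sequence
is independent of every variable over which it is exchangeable. These are the
formulations that we carry over to Markov categories.

\section{Markov Categories}

We refer to \cite{Fritz} and \cite[Section~3]{FGP} for Markov categories,
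conditionals and Kolmogorov powers. We write composition as juxtaposition and put
$\pair{f,g}=(f\otimes g)\,\mathrm{copy}$. Thus $f$ and $g$ are $m$-almost surely
equal, written $f=_m g$, if $\pair{\id,f}m=\pair{\id,g}m$. We take
$\N=\{0,1,\dots\}$.

\begin{assumption}\label{ass}
The Markov category $\cC$ has conditionals and countable Kolmogorov powers.
\end{assumption}

\subsection{Powers and Parameters}
For a countable set $S$, morphisms $A\to X^S\otimes Y$ correspond to compatible
families of morphisms $A\to X^F\otimes Y$ with $F\subseteq S$ finite. Hence
pairing extends to countable families of morphisms with a common codomain, and it
preserves determinism. The pairing of $S$ copies of $f\colon Z\to X$ is denoted by
$f^{(S)}\colon Z\to X^S$.

The parametric category $\cC_A$ has hom-sets $\cC_A(X,Y)=\cC(A\otimes X,Y)$. Its
states are the morphisms of $\cC$ with domain $A$. It inherits
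Assumption~\ref{ass}, by \cite{FGPR} and \cite[Lemma~5.5]{FGP}.

\subsection{The Two Earlier Hypotheses}
The category $\cC$ is \emph{representable} if for every $X$ there is
$\samp\colon PX\to X$ such that each $f\colon A\to X$ equals $\samp\,f^\sharp$ for
a unique deterministic $f^\sharp$. It is \emph{a.s.-compatibly representable} if
moreover $f=_m g$ implies $f^\sharp=_m g^\sharp$. This property passes to $\cC_A$,
with the same sampling maps \cite{FGPR}. The \emph{Cauchy--Schwarz axiom} of
\cite{CFGKL} is the implication
\begin{equation}\label{eq:CS}
 \pair{gf,gf}\,p=\pair{g,g}\,f\,p
 \quad\Longrightarrow\quad
 \pair{\id,g}\,f=_p\pair{f,gf}
\end{equation}
for composable morphisms $p,f,g$. We assume none of these properties.

\subsection{Variables}
It is convenient to give names to the output wires of a state; see \cite{Stein}
for a systematic account. Fix a state $\omega\colon I\to\Omega$. A
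\emph{variable} is a deterministic morphism $x\colon\Omega\to X$, and its
\emph{law} is $x\omega$. We write $x\sim x'$ for equality of laws and $(x,y)$ for
the pairing of variables. We call $z$ a \emph{function of} $w$ if $z=dw$ with $d$
deterministic.

\emph{Equations between morphisms with domain $\Omega$ are always meant
$\omega$-almost surely.} They are preserved by postcomposition and by finite or
countable pairing. We put
\[
 \Pr(y\mid z)=kz,\qquad\text{where $k$ is any morphism with}\quad
 \pair{z,y}\omega=\pair{z,kz}\omega .
\]
Conditional independence $y\perp w\mid z$ means that
$\Pr(y,w\mid z)=\pair{\Pr(y\mid z),\Pr(w\mid z)}$. It satisfies the semigraphoid
rules of symmetry, decomposition, weak union and contraction
\cite[Lemma~12.5]{Fritz}.

\begin{lemma}[rules for variables]\label{lem:rules}\leavevmode
\begin{enumerate}
\item[(a)] We have $kz=k'z$ if and only if $k=_{z\omega}k'$. Hence this equation
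depends only on the law of $z$, and $\Pr(y\mid z)$ is well defined.
\item[(b)] If $z$ is a function of $w$ and $\Pr(y\mid w)=kz$, then
$\Pr(y\mid z)=kz$.
\item[(c)] We have $y\perp w\mid z$ if and only if $\Pr(y\mid z,w)=\Pr(y\mid z)$.
\item[(d)] If $x$ has values in $X^S$ and $y\perp x_F\mid z$ for all finite
$F\subseteq S$, then $y\perp x\mid z$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), applying $z$ to the first output of $\pair{\id,kz}\omega$ gives
$\pair{\id,k}z\omega$. Applying a Bayesian inverse of $z$ to the first output of
the latter state gives back the former. For (b), write $z=dw$ and apply $d$ to the
first output of $\pair{w,y}\omega=\pair{w,kz}\omega$. In (c), both conditions say
that $(z,w,y)$ has law $\pair{z,w,\Pr(y\mid z)}\omega$. For $w=x$ this equation can
be tested on finite marginals, which proves (d).
\end{proof}

To \emph{sample} $y$ from $k\colon\Omega\to Y$ is to replace $\omega$ by
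$\pair{\id,k}\omega$ and to call the new output $y$. This preserves the laws of the
old variables and, by (a), all equations involving them.

\section{The Criterion and Its Consequences}

Let $x$ be a variable with values in $X^S$, where $S$ is countable. For an
injection $j\colon S\to S$, let $x^j$ be the variable with coordinates
$(x^j)_s=x_{j(s)}$, so that $(x^j)^i=x^{ji}$. Let $G$ be a group of permutations of
$S$. We say that $x$ is \emph{$G$-invariant over} $y$ if $(x^g,y)\sim(x,y)$ for
all $g\in G$, and we omit $y$ if it is trivial. We denote by $\overline G$ the
monoid of injections $S\to S$ which agree on each finite set with some element of
$G$.

If $G$ is the group of finite permutations of $\N$, we say \emph{exchangeable}
instead of $G$-invariant. In this case $\overline G$ contains all injections. The
variable $x$ is \emph{iid over} $z$ if $\Pr(x\mid z)=f^{(S)}z$ for some $f$.

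\begin{definition}[mixture representation]
A \emph{mixture representation} of $p\colon I\to X^S$ consists of
$\mu\colon I\to Z$ and $f\colon Z\to X$ with $p=f^{(S)}\mu$. Two representations
$(\mu,f)$ and $(\mu',f')$ are \emph{equivalent} if there are variables $z$ and
$z'$ over a common state, with laws $\mu$ and $\mu'$, such that $fz=f'z'$.
\end{definition}

For an exchangeable state $p$, let $\tail p\colon X^\N\to X$ be a conditional of
the first output given all the others. It is unique $p$-almost surely, because the
other outputs again have law $p$.

\begin{theorem}[exact criterion]\label{thm:main}
Under Assumption~\ref{ass}, the following conditions are equivalent.
\begin{enumerate}
\item[(E)] \emph{Extremality.} If a sequence $x$ is iid over $z$ and exchangeable
over $(z,y)$, then $x\perp y\mid z$.
\item[(F)] \emph{De Finetti's Theorem with uniqueness.} Every exchangeable state
has a mixture representation, and any two of them are equivalent.
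\item[(T)] \emph{De Finetti's Theorem in tail form.} Every exchangeable state $p$
satisfies $p=(\tail p)^{(\N)}\,p$.
\item[(S)] \emph{Sufficiency.} For every group $G$ of permutations of a countable
set, if $x$ is $G$-invariant over $y$, then $y\perp x\mid x^j$ for all
$j\in\overline G$.
\end{enumerate}
\end{theorem}

We say that $\cC$ satisfies the \emph{extremality axiom} if (E) holds in $\cC_A$
for every $A$. By the theorem, this is exactly the condition for (F) or (T) to hold
for exchangeable morphisms with arbitrary domain.

The axiom holds if $\cC$ is a.s.-compatibly representable, since (T) is then
\cite[Lemma~5.4]{FGP}. In particular, it holds in $\BorelStoch$. It also holds if
$\cC$ has countable Kolmogorov products and satisfies the Cauchy--Schwarz axiom. In
that case (T) is proved in \cite[Theorem~2.11 and Corollary~2.12]{CFGKL}, and the
appendix of that paper treats the passage to $\cC_A$.

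\begin{corollary}[representable categories]\label{cor:rep}
Let $\cC$ be representable and satisfy Assumption~\ref{ass}. If the extremality
axiom holds, then every exchangeable $p\colon A\to X^\N$ is of the form
$\samp^{(\N)}\mu$ with $\mu\colon A\to PX$. Such a $\mu$ exists and is unique for
all exchangeable $p$ if and only if $\cC$ is a.s.-compatibly representable.
\end{corollary}

The next two theorems are stated for states. Under the extremality axiom they
apply in every $\cC_A$.

\subsection{Weaker Symmetries}
Let $S$ be countably infinite. A transitive group $G$ on $S$ is \emph{primitive}
if it preserves only the two trivial equivalence relations. It is
\emph{oligomorphic} if it has finitely many orbits on each $S^n$. It has \emph{no
algebraicity} if the pointwise stabilizer of each finite set $F$ has only infinite
orbits outside $F$. We say that $G$ \emph{has twins} if two elements of
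$\overline G$ differ at exactly one point.

\begin{theorem}[de Finetti's Theorem for smaller groups]\label{thm:groups}
Suppose that Assumption~\ref{ass} and \textup{(E)} hold.
\begin{enumerate}
\item[(a)] If $G$ is primitive and has twins, then every $G$-invariant state on
$X^S$ has a mixture representation. This applies to all primitive oligomorphic
groups with no algebraicity.
\item[(b)] If a sequence $x$ is spreadable, meaning that $x^j\sim x$ for all
strictly increasing $j\colon\N\to\N$, then its law has a mixture representation.
\end{enumerate}
\end{theorem}

In $\BorelStoch$, part (b) is Ryll-Nardzewski's Theorem \cite{RN}.
Measure-theoretic results of type (a) are due to Jahel and Tsankov \cite{JT} and
to Tsankov \cite{Tsankov}. Primitivity and the absence of algebraicity are not
enough on their own \cite{JP}.

\subsection{Arrays}
Fix a finite poset $D$. A \emph{node of sort} $v\in D$ over a set $N$ is a function
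$\alpha\colon\{w\in D: w\le v\}\to N$, and its \emph{label} is $\alpha(v)$. For
$w\le v$, it restricts to a node $\alpha|_w$ of sort $w$. These restrictions,
including $\alpha$ itself, are its \emph{ancestors}. A set of nodes is
\emph{closed} if it contains the ancestors of its elements. An \emph{embedding} of
closed sets is an injection which preserves sorts and commutes with restriction.

Let $M$ be the set of nodes over $\N$, and let $\cJ$ be the set of its finite
closed subsets. Let $S$ be an $\Aut(M)$-invariant set of finite tuples of nodes.
For a tuple $s$, let $\dn s$ be the set of ancestors of its entries. Invariance of
a state on $X^S$ under $\Aut(M)$ covers the following notions.
\begin{itemize}
\item If $D$ is a point and $S=\N^d$, it is joint exchangeability in dimension $d$.
\item If $S$ consists of the tuples $(\alpha|_v)_{v\in D}$ with $\alpha\in\N^D$, it
is DAG-exchangeability \cite{JLSY}. This includes separate exchangeability, where
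$D$ is an antichain, and hierarchical exchangeability \cite{AP}, where $D$ is a
disjoint union of chains.
\end{itemize}

\begin{definition}[recipe]
A \emph{recipe} consists of objects $U_J$ and morphisms
$h_J\colon\bigotimes_{K\subsetneq J}U_K\to U_J$, where $J,K\in\cJ$, together with
deterministic morphisms $e_s\colon U_{\dn s}\to X$ for $s\in S$. To run it, sample
$u_J$ from $h_J\,(u_K)_{K\subsetneq J}$ in order of increasing $|J|$, and output
$x_s=e_su_{\dn s}$. Finitely many outputs require only finitely many steps. Their
laws are compatible and define the state on $X^S$ \emph{generated} by the recipe.

The recipe is \emph{symmetric} if there are deterministic isomorphisms
$U_\phi\colon U_J\to U_{J'}$, functorial in the isomorphisms $\phi\colon J\to J'$,
such that $e_{\phi s}U_\phi=e_s$ whenever $\dn s=J$, and
\begin{equation}\label{eq:equivariant}
 h_{J'}\,\bigotimes_{K\subsetneq J}U_{\phi|_K}=U_\phi\,h_J
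\end{equation}
almost surely with respect to the law of $(u_K)_{K\subsetneq J}$.
\end{definition}

\begin{theorem}[representation of arrays]\label{thm:arrays}
Suppose that Assumption~\ref{ass} and \textup{(E)} hold. A state on $X^S$ is
$\Aut(M)$-invariant if and only if it is generated by a symmetric recipe.
\end{theorem}

For a jointly exchangeable matrix, the recipe draws one global variable, then one
variable for each index, and then one for each unordered pair of indices. In higher
dimensions we obtain the Aldous--Hoover--Kallenberg Theorem \cite{Kallenberg} in
kernel form. For DAG-exchangeable arrays, the relevant sets $J$ have at most one
node of each sort and thus no nontrivial automorphisms. One can then use a single
kernel for each downward closed subset of $D$. For an antichain with two elements,
these are the four kernels of \cite{CFGKL}.

\subsection{Comparison of the Hypotheses}

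\begin{theorem}[separating examples]\label{thm:examples}
Among the Markov categories satisfying Assumption~\ref{ass}, there are
\begin{enumerate}
\item[(a)] one which satisfies the extremality axiom, is not representable, and
violates the Cauchy--Schwarz axiom \eqref{eq:CS};
\item[(b)] one which is representable and has an exchangeable state without any
mixture representation.
\end{enumerate}
\end{theorem}

By (b), a.s.-compatibility cannot simply be deleted from \cite[Theorem~4.4]{FGP},
and extremality does not follow from Assumption~\ref{ass}.

\section{Proof of the Criterion and of the Representation Theorems}

Assumption~\ref{ass} is in force throughout this section. The proof of
Theorem~\ref{thm:main} has the following structure, with the numbers referring to
the lemmas below:
\[
 \text{(E)}\overset{\ref{lem:key}}{\Longrightarrow}\text{(S)}
 \overset{\ref{lem:FT}}{\Longrightarrow}\text{(F) and (T)},\qquad
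 \text{(F)}\overset{\ref{lem:FE}}{\Longrightarrow}\text{(E)},\qquad
 \text{(T)}\overset{\ref{lem:TE}}{\Longrightarrow}\text{(E)}.
\]
Theorems~\ref{thm:groups} and~\ref{thm:arrays} are derived from (S).

\begin{lemma}[invariant kernels]\label{lem:inv}
Let $x$ be $G$-invariant and let $\Pr(y\mid x)=kx$. Then $x$ is $G$-invariant over
$y$ if and only if $kx^g=kx$ for all $g\in G$. In this case, for every
$j\in\overline G$,
\[
 (x^j,y)\sim(x,y)\qquad\text{and}\qquad\Pr(y\mid x^j)=kx^j .
\]
\end{lemma}

\begin{proof}
If $kx^g=kx$, then $(x^g,y)$ has law
$\pair{x^g,kx^g}\omega=\pair{\id,k}x^g\omega$, which does not depend on $g$.
Conversely, let $x$ be $G$-invariant over $y$. Each finite marginal of $(x^j,y)$ is
also one of $(x^g,y)$ for some $g\in G$. This gives $(x^j,y)\sim(x,y)$ and hence
$\Pr(y\mid x^j)=kx^j$. For $g\in G$, the variables $x$ and $x^g$ are functions of
each other, so that $kx^g=kx$ by Lemma~\ref{lem:rules}(b).
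\end{proof}

In this situation, $y\perp x\mid x^j$ says precisely that $kx=kx^j$. Since we can
sample $y$ from any given $kx$, condition (S) is equivalent to the following
statement for all $G$-invariant $x$ and all $k$:
\begin{equation}\label{eq:S}
 kx^g=kx\ \text{ for all }g\in G
 \quad\Longrightarrow\quad
 kx^j=kx\ \text{ for all }j\in\overline G .
\end{equation}

\begin{lemma}[sufficiency]\label{lem:key}
Condition \textup{(E)} implies \textup{(S)}.
\end{lemma}

In $\BorelStoch$, the idea is that the random measure $k(\,\cdot\,|x)$ can be read
off from infinitely many of its samples. These samples take the place of a
distribution object.

\begin{proof}
Assume the antecedent of \eqref{eq:S}, and sample a sequence $y$ from
$k^{(\N)}x$. The morphism $k^{(\N)}$ satisfies the same antecedent, so
Lemma~\ref{lem:inv} gives $\Pr(y\mid x^j)=k^{(\N)}x^j$. Thus $y$ is iid over $x^j$.
By construction, $y$ is exchangeable over $(x^j,x)$. Now (E) gives
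$y\perp x\mid x^j$, and therefore
\[
 kx=\Pr(y_0\mid x)=\Pr(y_0\mid x^j)=kx^j.\qedhere
\]
\end{proof}

\begin{lemma}[a common directing kernel]\label{lem:twins}
Assume \textup{(S)}. Let $G$ be primitive and have twins, and let $x$ be
$G$-invariant with law $p$. Then there is $t\colon X^S\to X$ with $p=t^{(S)}p$ and
\[
 \Pr(x_a\mid x_{S\setminus\{a\}})=tx=tx^j
 \qquad\text{for all }a\in S\text{ and }j\in\overline G.
\]
\end{lemma}

\begin{proof}
Write $\Pr(x_a\mid x_{S\setminus\{a\}})=t_ax$, where $t_a\colon X^S\to X$ discards
the coordinate $a$. We claim that
\begin{equation}\label{eq:cov}
 t_ax^j=t_{j(a)}x\qquad\text{for all }j\in\overline G .
\end{equation}
For $j\in G$ this follows from $x^j\sim x$, since both sides are then the
conditional of $x_{j(a)}$ given the other coordinates. In particular, $t_a$
satisfies the antecedent of \eqref{eq:S} for the stabilizer $G_a$. A general $j$
can be written as $gi$, where $g\in G$ satisfies $g(a)=j(a)$ and
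$i\in\overline{G_a}$. Applying \eqref{eq:S} to $x^g\sim x$ gives
$t_a(x^g)^i=t_ax^g=t_{j(a)}x$, as claimed.

Declare $a$ and $b$ equivalent if $t_ax=t_bx$. This relation is $G$-invariant by
\eqref{eq:cov} and Lemma~\ref{lem:rules}(a). Let $j,j'\in\overline G$ differ exactly
at $a$. Then $t_ax^j=t_ax^{j'}$, so the distinct points $j(a)$ and $j'(a)$ are
equivalent. By primitivity, all points are equivalent. Taking for $t$ any of the
$t_a$ proves the displayed equations.

The image of this $j$ misses $j'(a)$. By transitivity, every point is missed by
some element of $\overline G$. The same then holds for every finite set. Indeed, if
$i$ misses $F$ and $i(c)=b$, choose $i'$ missing $c$; then $ii'$ misses
$F\cup\{b\}$.

Finally, let $F$ be finite and let $i\in\overline G$ miss $F$. For $F'\subseteq F$
and $b\in F\setminus F'$, Lemma~\ref{lem:rules}(b) gives
$\Pr(x_b\mid x^i,x_{F'})=tx^i$. Adding the elements of $F$ one at a time, we find
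that $(x^i,x_F)$ has law $\pair{\id,t^{(F)}}p$. Hence $p$ and $t^{(S)}p$ have the
same finite marginals.
\end{proof}

\begin{lemma}[existence and uniqueness]\label{lem:FT}
Condition \textup{(S)} implies \textup{(T)} and \textup{(F)}.
\end{lemma}

\begin{proof}
The group of finite permutations is primitive and has twins. Let $x$ be
exchangeable with law $p$, and let $j(n)=n+1$. Lemma~\ref{lem:twins} gives
$\tail p\,x^j=\Pr(x_0\mid x_{\ge1})=tx^j$. Hence $\tail p=_p t$, and (T) follows.
This also proves existence in (F).

Let $(\mu,f)$ and $(\mu',f')$ represent $p$. Sampling from Bayesian inverses of
$f^{(\N)}$ and $f'^{(\N)}$ at $x$, we obtain variables $z$ and $z'$ with laws $\mu$
and $\mu'$, over which $x$ is iid with kernels $f$ and $f'$, respectively. Since
$x$ is exchangeable over $z$, condition (S) gives $z\perp x_0\mid x_{\ge1}$. Thus
\[
 fz=\Pr(x_0\mid z,x_{\ge1})=\Pr(x_0\mid x_{\ge1}).
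\]
The same holds for $f'z'$, so that $fz=f'z'$.
\end{proof}

\begin{lemma}[extremality from uniqueness]\label{lem:FE}
Condition \textup{(F)} implies \textup{(E)}.
\end{lemma}

\begin{proof}
Let $\Pr(x\mid z)=f^{(\N)}z$, and let $x$ be exchangeable over $(z,y)$. The sequence
of triples $(z,y,x_n)_n$ is exchangeable, so its law has a mixture representation
$(\nu,h)$. Let $h'$ be $h$ with its middle output discarded. Then $(\nu,h')$ and
$(z\omega,\pair{\id,f})$ both represent the law of $(z,x_n)_n$. By uniqueness,
there are variables $\theta$ and $\bar z$ such that $\theta$ has law $\nu$ and
\[
 h'\theta=\pair{\bar z,f\bar z}.
\]
Sample $(z'_n,y'_n,x'_n)_n$ from $h^{(\N)}\theta$. The first component of the
displayed equation gives $(\bar z,z'_0)\sim(\bar z,\bar z)$, so that $z'_0=\bar z$
by Lemma~\ref{lem:rules}(a). The second component gives
\[
 \Pr(x'_{\ge1}\mid\theta,\bar z,z'_0,y'_0)=f^{(\N)}\bar z=f^{(\N)}z'_0 .
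\]
Therefore $x'_{\ge1}\perp y'_0\mid z'_0$. Since
$(z'_0,y'_0,x'_{\ge1})\sim(z,y,x_{\ge1})\sim(z,y,x)$, this proves (E).
\end{proof}

\begin{lemma}[extremality from the tail form]\label{lem:TE}
Condition \textup{(T)} implies \textup{(E)}.
\end{lemma}

Here we guess $y$ once for each index, from all terms except the one with that
index, and apply de Finetti's Theorem to the terms paired with these guesses.

\begin{proof}
We first show that every sequence $u$ which is exchangeable over $y$ satisfies
\begin{equation}\label{eq:one}
 y\perp u_0\mid u_{\ge1}.
\end{equation}
Write $\Pr(y\mid u)=ku$, and let $d_n$ be the increasing bijection
$\N\to\N\setminus\{n\}$. Sample a sequence $v$ from the pairing of the morphisms
$ku^{d_n}$, $n\in\N$.

For a finite permutation $\sigma$ and $n\in\N$, we have
$\sigma d_n=d_{\sigma(n)}\tau$ with $\tau$ a finite permutation. Since
$u^{d_{\sigma(n)}}\sim u$, Lemmas~\ref{lem:inv} and~\ref{lem:rules}(a) give
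$ku^{d_{\sigma(n)}}=k(u^\sigma)^{d_n}$. Thus $v^\sigma$ is obtained from $u^\sigma$
by the same kernel as $v$ from $u$. It follows that the sequence $w_n=(u_n,v_n)$ is
exchangeable. Denote its law by $q$.

By construction $\Pr(v_0\mid u,v_{\ge1})=ku^{d_0}$, and $u^{d_0}$ is a function of
$w_{\ge1}$. Hence $u_0\perp v_0\mid w_{\ge1}$, so we can choose $\tail q$ of the
form $\pair{t_1,t_2}$. By (T), the law of $(u,v)$ is
$\pair{t_1^{(\N)},t_2^{(\N)}}q$. This state is invariant under permutations of $u$
alone. Consequently
\[
 (u,v_0)\sim(u^{d_0},v_0)\sim(u,y),
\]
where the second step holds by the definition of $v_0$. As
$v_0\perp u_0\mid u_{\ge1}$, we obtain \eqref{eq:one}.

Now let $x$ be iid over $z$ and exchangeable over $(z,y)$. Applying \eqref{eq:one}
to the sequences $(z,x_{n+m})_m$ shows that $\Pr(y\mid z,x_{\ge n})$ does not
depend on $n$. Thus $x_{<n}\perp y\mid(z,x_{\ge n})$. We also have
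$x_{<n}\perp x_{\ge n}\mid z$. Contraction and decomposition give
$x_{<n}\perp y\mid z$, and Lemma~\ref{lem:rules}(d) gives (E).
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:rep}]
A mixture representation of $p$ in $\cC_A$ consists of $\nu\colon A\to Z$ and
$f\colon A\otimes Z\to X$, and we may take $\mu=f^\sharp\pair{\id,\nu}$. Suppose
that $\cC$ is a.s.-compatibly representable, so that the extremality axiom holds.
If $\mu$ and $\mu'$ both represent $p$, then (F) in $\cC_A$ yields variables with
these laws and with $\samp\,z=\samp\,z'$. Compatibility gives $z=z'$, and so
$\mu=\mu'$.

The converse is the known fact that observationality implies a.s.-compatibility
\cite[Appendix~A]{Supp}. We include the short argument. Let $f,g\colon A\to X$
satisfy $f=_mg$. Then $\pair{\id,f}^{(\N)}m=\pair{\id,g}^{(\N)}m$, so uniqueness
gives $\pair{\id,f}^\sharp m=\pair{\id,g}^\sharp m$. Postcompose with
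$\pair{\pi_A\,\samp,(\pi_X\,\samp)^\sharp}\colon P(A\otimes X)\to A\otimes PX$,
where $\pi_A$ and $\pi_X$ are the projections. The result is
$f^\sharp=_mg^\sharp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
The first claim of (a) is contained in Lemma~\ref{lem:twins}. For the second, let
$G$ be oligomorphic with no algebraicity, and equip $S$ with one relation for each
orbit of $G$ on tuples. This structure is $\aleph_0$-categorical, and its
elementary self-embeddings lie in $\overline G$. Fix $a\in S$. Every formula over
$S\setminus\{a\}$ satisfied by $a$ has infinitely many solutions. By compactness,
the type of $a$ over $S\setminus\{a\}$ has a realization $a'\ne a$ in a countable
elementary extension $S'$. The inclusion $S\to S'$ remains elementary if its value
at $a$ is changed to $a'$. Composing both maps with an isomorphism $S'\cong S$
produces twins.

For (b), assign to each $n$-element subset of $\Q$, listed in increasing order, the
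law of $x_{<n}$. These states are compatible by spreadability. They define a state
on $X^\Q$ which is invariant under $\Aut(\Q,<)$ and whose marginal on $X^\N$ is the
law of $x$. This group is primitive and oligomorphic and has no algebraicity, so
(a) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arrays}]
Consider a symmetric recipe, $g\in\Aut(M)$ and $J\in\cJ$. Induction along the order
of sampling, using \eqref{eq:equivariant}, gives
$(U_{g|_K}u_K)_{K\subseteq J}\sim(u_{gK})_{K\subseteq J}$. Applying the output maps
shows that $x$ and $x^g$ have the same finite marginals.

For the converse, we first note that \emph{every embedding of a finite closed set
into $M$ extends to an automorphism}. To see this, treat the sorts in an order
compatible with $D$. The nodes of sort $v$ with prescribed proper ancestors form a
countably infinite class, and the part of the automorphism already constructed
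permutes these classes. It remains to extend a finite partial injection between
corresponding classes to a bijection, which is always possible.

\emph{Step 1: The latent variables.}
Let $\widetilde M\supseteq M$ be the set of nodes over $\Z$. A bijection $\Z\to\N$
identifies $\widetilde M$ with $M$. Transport $S$ and the given invariant state $p$
along it. We obtain a set of tuples $\widetilde S$ and an
$\Aut(\widetilde M)$-invariant variable $x$ with values in $X^{\widetilde S}$. The
composite $M\subseteq\widetilde M\cong M$ agrees with an automorphism on each finite
set. Hence $S\subseteq\widetilde S$, and $x_S$ has law $p$.

For $J\in\cJ$, let $\widetilde J$ be the closed set of nodes each of whose ancestors
either lies in $J$ or has a negative label. Let $S_J$ be the set of
$s\in\widetilde S$ for which $J$ is exactly the set of nodes in $\dn s$ with
nonnegative label. The tuples of $\widetilde S$ with entries in $\widetilde J$ are
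partitioned by the sets $S_K$ with $K\subseteq J$. Put
\[
 U_J=X^{S_J},\qquad u_J=x_{S_J},
\]
and let $h_J$ be a conditional of $u_J$ given $(u_K)_{K\subsetneq J}$. Every
$s\in S$ lies in $S_{\dn s}$, and we let $e_s$ be the corresponding projection.

\emph{Step 2: Symmetry.}
An isomorphism $\phi\colon J\to J'$ extends to an isomorphism
$\tilde\phi\colon\widetilde J\to\widetilde{J'}$. Namely, $\tilde\phi(\alpha)(w)$ is
the label of $\phi(\alpha|_w)$ if $\alpha|_w\in J$, and it is $\alpha(w)$ otherwise.
This construction respects composition and restriction. On each finite set,
$\tilde\phi$ agrees with an automorphism of $\widetilde M$. It therefore maps $S_K$
bijectively onto $S_{\phi K}$, which defines the isomorphisms $U_\phi$ by
reindexing. For the same reason,
$(U_{\phi|_K}u_K)_{K\subseteq J}\sim(u_{\phi K})_{K\subseteq J}$. The almost sure
uniqueness of conditionals now gives \eqref{eq:equivariant}, and
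$e_{\phi s}U_\phi=e_s$ holds by construction. It remains to show that the $u_J$
have the joint law produced by running the recipe.

\emph{Step 3: Conditional independence.}
Fix $J\in\cJ$ and let $R=\{s\in\widetilde S: J\not\subseteq\dn s\}$. This set
contains $S_K$ whenever $K\not\supseteq J$. We claim that
\begin{equation}\label{eq:markov}
 u_J\perp x_R\mid(u_K)_{K\subsetneq J}.
\end{equation}
Let $F\subseteq S_J$ be finite. Choose a finite closed $L\subseteq\widetilde J$
containing $J$ and all entries of tuples in $F$. The pointwise stabilizer $G$ of
$L$ in $\Aut(\widetilde M)$ preserves $R$, and $x_R$ is $G$-invariant over $x_F$.

Choose an injection $\rho\colon\Z\to\Z_{<0}$ whose image avoids the labels of the
nodes in $L$. Define $j\colon\widetilde M\to\widetilde J$ by
\[
 j(\alpha)(w)=
 \begin{cases}
  \alpha(w)&\text{if }\alpha|_w\in L,\\
  \rho(\alpha(w))&\text{otherwise.}
 \end{cases}
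\]
The two cases produce disjoint sets of values, so $j$ is injective. It is thus an
embedding which fixes $L$ pointwise. By the extension property, its action on $R$
belongs to $\overline G$. Condition (S) gives $x_F\perp x_R\mid x_{jR}$.

A tuple $s\in jR$ has its entries in $\widetilde J$ and satisfies
$J\not\subseteq\dn s$. Hence
\[
 jR\subseteq\bigcup_{K\subsetneq J}S_K\subseteq R .
\]
Weak union yields $x_F\perp x_R\mid(u_K)_{K\subsetneq J}$, and
Lemma~\ref{lem:rules}(d) proves \eqref{eq:markov}.

Finally, list the closed subsets of any member of $\cJ$ in order of increasing
size. No set before $J$ contains $J$. By \eqref{eq:markov}, the conditional of $u_J$
given all earlier variables is $h_J\,(u_K)_{K\subsetneq J}$. So the $u_J$ have the
required joint law, and the recipe generates $p$.
\end{proof}

\section{Construction of the Examples}

Both categories in Theorem~\ref{thm:examples} come from one construction, in which
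a morphism may enlarge an ambient space before it returns its output.

\subsection{Markov Categories from Amalgams}
Let $\cG$ be an essentially small category of structured sets, called
\emph{spaces}, whose morphisms are the \emph{embeddings}, that is, the isomorphisms
onto subspaces. We suppose that the empty set is a subspace, that subspaces are
closed under intersection, and that the subspaces of a subspace are the subspaces
contained in it. Every subset then has a \emph{hull}, the least subspace containing
it. We require the following.
\begin{enumerate}
\item[(G1)] Two embeddings that agree on a set agree on its hull.
\item[(G2)] Every chain $H_0\subseteq H_1\subseteq\cdots$ has a colimit in $\cG$.
\item[(G3)] For $H\supseteq B\subseteq K$ there is an \emph{amalgam} $H*_BK$,
which is the hull of copies of $H$ and $K$ meeting in $B$. It is symmetric and
respects isomorphisms. For $B\subseteq H_0\subseteq H$, the hull of $H_0\cup K$ in
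it is $H_0*_BK$. For $K\subseteq K'$, we have $(H*_BK)*_KK'=H*_BK'$.
\end{enumerate}

Call a functor $X\colon\cG\to\mathsf{Set}$ \emph{free} if it is a coproduct of
representable functors. This means that each $x\in X(H)$ is the image of exactly
one generator under exactly one embedding. The image of that embedding is the
\emph{support} of $x$. Any set of representatives for the isomorphism classes of
elements with full support can serve as generators. A natural transformation out of
$X$ can be prescribed arbitrarily on them. By (G1), countable products of free
functors are free, the support of a tuple being the hull of the supports of its
entries.

For any functor $X$, let $TX(B)$ be the set of pairs $(H,x)$, where $H\supseteq B$
is an extension and $x\in X(H)$, modulo the identifications induced by embeddings
over $B$. An inclusion $B\subseteq B'$ acts by $(H,x)\mapsto(H*_BB',x)$. By (G3),
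this is well defined and functorial.

The unit $X\to TX$ is $x\mapsto(B,x)$. Kleisli composition stacks extensions: if
$f(a)=(H,x)\in TX(B)$ and $g(x)=(K,y)\in TY(H)$, then $(gf)(a)=(K,y)\in TY(B)$.
Enlarging $H$ to $H'$ replaces $K$ by $K*_HH'$, so this is well defined. It is
natural in $B$ by the last identity in (G3). The monad laws hold because stacking
is associative and unital. Evaluating $(H,x)\in TX(B)$ and $(K,y)\in TY(B)$ in
either order gives $(H*_BK,(x,y))$, so the monad is commutative. It is affine since
$B$ embeds into each of its extensions. Its Kleisli category is therefore a Markov
category \cite[Section~3]{Fritz}. Let $\cC(\cG)$ be the full subcategory of free
functors.

If $X$ is free, then each element of $TX(B)$ has a \emph{reduced} representative
$(H,x)$, in which $H$ is the hull of $B$ and the support of $x$. It is unique up to
a unique isomorphism over $B$.

\begin{lemma}[properties of the construction]\label{lem:construction}
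The category $\cC(\cG)$ satisfies Assumption~\ref{ass}. Its deterministic
morphisms $A\to X$ are exactly the natural transformations $A\to X$, composed with
the unit.
\end{lemma}

\begin{proof}
Consider a compatible family of elements of $T(X^n\times Y)(B)$, $n\in\N$. Their
reduced representatives form a chain. Its colimit gives an element of
$T(X^\N\times Y)(B)$ with these marginals. Any other such element receives an
embedding from the colimit and is therefore equal to it. Since limits of functors
are computed pointwise, $X^\N$ is a Kolmogorov power.

Let $f\colon A\to T(X\times Y)$. For each generator $a\in A(B)$, write
$f(a)=(H,(x,y))$, and let $H_0$ be the hull of $B$ and the support of $x$. The
elements $(x,a)\in(X\times A)(H_0)$ have full support and are pairwise
nonisomorphic, so we may count them among the generators of $X\times A$. Put
$c(x,a)=(H,y)\in TY(H_0)$. On the remaining generators, let $c$ discard its first
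argument and apply the $Y$-marginal of $f$. The equation stating that $c$ is a
conditional of $f$ holds at every generator $a$, and hence everywhere.

Finally, let $f\colon A\to TX$ be deterministic and let $f(a)=(H,x)$. Then the two
copies of $x$ in $X(H*_BH)$ coincide. Their support lies in the intersection $B$ of
the two copies of $H$. So $f$ factors through the unit, which is injective. The
converse holds in the Kleisli category of any commutative affine monad.
\end{proof}

\subsection{Forests of Hilbert Spaces}
In the first example, a space is a set $H$ of \emph{points} with countably many
distinguished subsets, called \emph{blocks}. Each block has at least two points. It
carries the structure of a separable real affine Hilbert space, whose metric is
specified \emph{only up to a positive factor}. We require the incidence graph
$\Gamma_H$ of points and blocks to be a forest with countably many components.

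A subset $B$ is a subspace if it meets each block in a closed affine subspace,
possibly empty, and contains all points on any path between two of its points. Its
blocks are the intersections with at least two points. Thus $\Gamma_B$ is a
\emph{convex} subgraph of $\Gamma_H$: it contains every path between two of its
vertices. We will use that a convex subgraph stays convex when further points of
its blocks are added.

Property (G1) holds because embeddings preserve paths and are continuous and affine
on blocks. For (G2), take the union of the chain and complete each block, placing
each limit point in no other block. Compatible embeddings of the $H_n$ into $K$
extend by continuity. The image of the union of the $\Gamma_{H_n}$ is convex, and
each $H_n$ meets the blocks of $K$ in closed subspaces. So the image of a limit
point is new and lies in only one block of that image. The extension is therefore
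an embedding.

To define $H*_BK$, glue $\Gamma_H$ and $\Gamma_K$ along $\Gamma_B$. Since
$\Gamma_B$ is convex in both, the result is a forest in which $\Gamma_H$ and
$\Gamma_K$ are convex. For each block $L$ of $B$, normalize the metrics of the
corresponding blocks of $H$ and $K$ so that they agree on $L$. Write these blocks
as orthogonal sums $L\oplus W$ and $L\oplus W'$, and replace them by
$L\oplus W\oplus W'$. The additional points lie in no other block. The identities
in (G3) hold for the gluing of convex subgraphs and for orthogonal sums, and hence
for this amalgam.

\begin{proof}[Proof of Theorem~\ref{thm:examples}(a)]
Let $\cC=\cC(\cG)$ for the spaces just described.

\emph{Extremality.}
Let $x$ be iid over $z$ and exchangeable over $(z,y)$ in $\cC_A$. Equations between
states of $\cC_A$ can be tested at each generator $a\in A(B)$. Let $(H,(z,y,x))$ be
the reduced value of the joint law at $a$. Let $H_z$, $H_x$ and $H_y$ be the hulls
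of $B$ together with the supports of $z$, $(z,x)$ and $(z,y)$, respectively. Denote
their incidence graphs by $\Gamma_z$, $\Gamma_x$ and $\Gamma_y$. By uniqueness of
reduced representatives, the conditionals of $x$ and $y$ given $z$ take the values
$(H_x,x)$ and $(H_y,y)$ at $(a,z)$. So we must show that $H=H_x*_{H_z}H_y$.

By the iid assumption, $H_x$ is the colimit of the iterated amalgams of copies of
one extension of $H_z$. By exchangeability, every finite permutation of these
copies is induced by an automorphism of $H$ which fixes $H_y$ pointwise.

The only vertices of $\Gamma_x$ fixed by all these automorphisms are those of
$\Gamma_z$. Indeed, a vertex belonging to just one copy is moved by a
transposition. Any other vertex outside $\Gamma_z$ is a point of a block
$L\oplus W\oplus W\oplus\cdots$, where $L$ is a block of $H_z$. If such a point is
fixed, then its components in the copies of $W$ are equal and square summable, so
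they vanish.

Suppose that a vertex of $\Gamma_y$ is connected to $\Gamma_x$. Its nearest vertex
in $\Gamma_x$ is unique, hence fixed, and hence in $\Gamma_z$. It follows that
$\Gamma_x\cap\Gamma_y=\Gamma_z$ and that $\Gamma_x\cup\Gamma_y$ is convex.
Similarly, consider a block $L$ of $H$ which extends a block of $H_z$. The
orthogonal projection of any point of $L\cap H_y$ onto $L\cap H_x$ is fixed, so it
lies in $H_z$. Thus $L\cap H_x$ and $L\cap H_y$ are orthogonal over $L\cap H_z$.
Together, these facts identify the hull $H$ of $H_x\cup H_y$ with the amalgam.

\emph{Failure of the Cauchy--Schwarz axiom.}
Let $V(H)$ be the set of points of $H$, and let $Q(H)$ be the set of ordered pairs
of distinct points in a common block. These functors are represented by a point and
by a line with two marked points. The object $Q$ has exactly one state $p$. Define
morphisms $f\colon Q\to Q$ and $g\colon Q\to V$ of $\cC$ by
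\[
 f(a,b)=(a+\xi,b+\xi),\qquad g(a,b)=a+\xi .
\]
Here each evaluation enlarges the block by a new orthogonal direction, and $\xi$ is
a vector in that direction with $\|\xi\|=\|a-b\|$.

Both $\pair{gf,gf}p$ and $\pair{g,g}fp$ return two distinct points in a common
block, so these states are equal. The conclusion of \eqref{eq:CS} would imply
$\pair{\id,g}fp=\pair{f,gf}p$. But if we denote the output by $((a',b'),c)$, then
$\|c-a'\|/\|b'-a'\|$ equals $1$ on the left and $\sqrt3$ on the right.

\emph{Failure of representability.}
Let $B$ be a single block of dimension two. Choose noncollinear points $a,b,b'$ in
it with $\|a-b\|=\|a-b'\|$. Then $g(a,b)=g(a,b')$ in $TV(B)$. This is an equation
between morphisms out of the functor represented by $B$. If $PV$ existed, it would
follow that $g^\sharp(a,b)=g^\sharp(a,b')$ in $PV(B)$. By
Lemma~\ref{lem:construction}, the support of this element would lie in both lines
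$ab$ and $ab'$, and hence in $\{a\}$. After applying $\samp$, the element $g(a,b)$
would come from $TV(\{a\})$. However, amalgamation over a single point never
enlarges a block, whereas $g(a,b)$ is a new point in the block of $a$ and $b$.
\end{proof}

\subsection{Graphs with Temporary Labels}
In the second example, the spaces are countable simple graphs and the subspaces are
induced subgraphs. The amalgam is the union without additional edges. Properties
(G1)--(G3) are immediate.

To obtain representability, we modify the notion of extension. An extension
$H\supseteq B$ now includes, for each vertex $v\in H\setminus B$, a surjection
$\ell_v$ from a countable subset of $\R$ onto the set of neighbours of $v$ in $B$.
We say that the label $r$ of $v$ \emph{points to} $\ell_v(r)$. Embeddings of
extensions must preserve labels. Intermediate subgraphs, amalgams and unions of
chains inherit them. When an extension of $H$ is stacked on an extension $H$ of
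$B$, every vertex outside $B$ keeps exactly those labels that point into $B$.

This again defines a commutative affine monad $T$. In each required equation the
two sides have the same graph as before, and on both sides each new vertex carries
those of its original labels which point into the base. The proof of
Lemma~\ref{lem:construction} needs one addition. In the definition of $c(x,a)$, we
must make $H$ an extension of $H_0$. For $v\in H\setminus H_0$, keep $\ell_v$ and
add unused real numbers pointing to the neighbours of $v$ in $H_0\setminus B$.
These labels disappear when $c$ is composed with the marginal of $f$, so $c$ is
still a conditional. Hence the resulting category $\cC$ on the free functors
satisfies both conclusions of the lemma.

\begin{proof}[Proof of Theorem~\ref{thm:examples}(b)]
We first show that $TX$ is free whenever $X$ is. Given a reduced element
$(H,x)\in TX(B)$, let $B_0$ consist of the vertices of $B$ which lie in the support
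of $x$ or to which some label points. There are no edges between $H\setminus B$ and
$B\setminus B_0$, so the element comes from a unique element of $TX(B_0)$. The
formation of $B_0$ commutes with embeddings of $B$.

It remains to check that two embeddings of $B_0$ which carry this element to the
same element are equal. An isomorphism between the two resulting reduced
representatives preserves $x$. As $X$ is free, it matches corresponding vertices of
the support of $x$, and these include all new vertices. So the two embeddings agree
on the part of $B_0$ in the support of $x$. They also agree on every $\ell_v(r)$,
because the isomorphism preserves labels. Thus $TX$ is free.

Deterministic morphisms $A\to TX$ of $\cC$ are natural transformations $A\to TX$,
and these are precisely the morphisms $A\to X$ of $\cC$. Hence $\cC$ is
representable, with $PX=TX$ and with $\samp$ given by the identity of $TX$.

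Let $V(H)$ be the vertex set of $H$. Let $p\colon I\to V^\N$ create a countably
infinite complete graph and return its vertices in sequence. No labels occur, since
a state is an extension of the empty graph. Thus $p$ is exchangeable. Now let
$\mu\colon I\to Z$ and $f\colon Z\to V$ be arbitrary, and write $\mu=(H,z)$. The
element $f(z)\in TV(H)$ returns either a vertex of $H$ or a new vertex. In the first
case, the two outputs of $\pair{f,f}\mu$ are equal. In the second case they are
nonadjacent, by the definition of the amalgam. The first two outputs of $p$ are
distinct and adjacent, so $p\ne f^{(\N)}\mu$.
\end{proof}

\end{document}
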